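\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[equation]{Example}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}\newcommand{\K}{\mathbb K}\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}\newcommand{\fv}{\mathfrak v}\newcommand{\fw}{\mathfrak w}
\newcommand{\fe}{\mathfrak e}\newcommand{\fa}{\mathfrak a}\newcommand{\fc}{\mathfrak c}
\newcommand{\fh}{\mathfrak h}\newcommand{\fz}{\mathfrak z}
\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}\newcommand{\Ci}{\mathscr C^\infty}
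\newcommand{\dbarb}{\overline\partial_b}
\newcommand{\DC}{\textup{\textbf{(DC)}}}
\newcommand{\DCq}{\textup{\textbf{(DC$_q$)}}}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Cohomology of CR structures on compact nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every left-invariant CR structure of hypersurface type on a compact nilmanifold, we determine the bidegrees in which the tangential Cauchy--Riemann cohomology is finite-dimensional and those in which it is Hausdorff. The answer depends only on the signature of the Levi form, which may be degenerate, and on whether the coadjoint orbit of the characteristic form is Diophantine, Liouville or rational. Each finite-dimensional cohomology space is computed by invariant forms. For centrally transversal structures of any codimension we obtain a necessary and sufficient condition in each degree, and we show that deciding finite-dimensionality is at least as hard as Hilbert's tenth problem over $\Q$. The proof combines the orbit method, modules over Weyl algebras and a non-archimedean field of asymptotic numbers.
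\end{abstract}

\maketitle

\section{Introduction}

The tangential Cauchy--Riemann complex of a compact CR manifold is not elliptic, and it is a basic problem to decide which of its cohomology spaces have finite dimension. Kohn's condition $Y(q)$ is sufficient in degree $q$ \cite{FK}. If at some characteristic covector the Levi form is nondegenerate with $q$ negative eigenvalues, then the cohomology is infinite-dimensional in degree $q$ or non-Hausdorff in degree $q+1$ \cite{BHN}. For degenerate Levi forms small divisors enter, and no local criterion is possible. Jacobowitz, Jahnke, Novelli and Wehler \cite{JJNW} call the general problem wide open and study it on compact Lie groups. They prove that a division condition on a maximal torus makes the cohomology finite-dimensional and invariant. For one of the two types of structures occurring there, they also show that the total cohomology is infinite-dimensional without it. Here we treat compact nilmanifolds, and for hypersurface type we solve the problem in every bidegree.

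Let $G$ be a simply connected nilpotent Lie group with Lie algebra $\g$, let $\Gamma\subset G$ be a lattice and let $M=\Gamma\backslash G$. A subalgebra $\fv\subset\g_\C$ of dimension $n$ defines an involutive structure on $M$, which is CR if $\fv\cap\overline\fv=0$. Its cohomology spaces are denoted by $H^{p,q}(M,\fv)$, where $0\le p\le\dim G-n$ and $0\le q\le n$. We call $H^{p,q}(M,\fv)$ \emph{invariant} if the inclusion of the left-invariant forms induces an isomorphism in that bidegree. An invariant space is finite-dimensional.

The frequencies of $M$ form the union of the integral coadjoint orbits,
\[
\cI=\Ad^*(G)\Lambda,\qquad \Lambda=\{\ell\in\g^*:\ell(\log\Gamma)\subset\Z\}.
\]
Write $|\xi|_\fv$ for the norm of the restriction of $\xi\in\g^*$ to $\fv$. We say that $\fv$ satisfies the division condition \DC{} if there are $C,\rho>0$ such that
\[
|\xi|_\fv\ge C(1+|\xi|)^{-\rho},\qquad \xi\in\cI\setminus\{0\}.
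\]
On a torus this is the condition of \cite{JJNW}. In general it involves the nonlinear invariants of the coadjoint action (Example \ref{exa}).

Suppose that $\fv$ is of \emph{hypersurface type}, that is, $\fv+\overline\fv=(\ker\theta)_\C$ for some $\theta\in\g^*\setminus\{0\}$. We call $\fv$ \emph{Diophantine} if it satisfies \DC, \emph{rational} if $\cI$ contains a nonzero multiple of $\theta$, and \emph{Liouville} otherwise. These cases depend only on $\Gamma$ and on the line $\R\theta$. Let the Levi form have $n_+$ positive, $n_-$ negative and $n_0$ zero eigenvalues, and put
\[
J=[n_-,n_-+n_0]\cup[n_+,n_++n_0],\qquad J'=(n_-,n_-+n_0]\cup(n_+,n_++n_0].
\]
The integers in $J$ are the degrees in which $Y(q)$ fails.

\begin{thm}\label{thm:main}
Let $\fv$ be a left-invariant structure of hypersurface type on a compact nilmanifold $M$. The following holds for every $p$.
\begin{enumerate}
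\item[(i)] If $\fv$ is Diophantine, then $H^{p,q}(M,\fv)$ is invariant for all $q$.
\item[(ii)] If $\fv$ is rational, then $H^{p,q}(M,\fv)$ is Hausdorff and infinite-dimensional for $q\in J$, and invariant for $q\notin J$.
\item[(iii)] If $\fv$ is Liouville, then $H^{p,q}(M,\fv)$ is non-Hausdorff, hence infinite-dimensional, for $q\in J'$, and invariant for $q\notin J'$.
\end{enumerate}
\end{thm}

In particular, $\dbarb$ has closed range in all degrees exactly when $\fv$ is not Liouville.

The method applies in any codimension to the \emph{centrally transversal} structures of Definition \ref{dfn}. These include all structures of hypersurface type, all elliptic structures, and the invariant structures on compact quotients of quadrics. For $\xi\in\g^*$ let $\lambda_1(\xi)\le\dots\le\lambda_n(\xi)$ be the eigenvalues of the Hermitian form $Q_\xi(u,v)=-i\xi([u,\overline v])$ on $\fv$, and set $\lambda_0=-\infty$, $\lambda_{n+1}=+\infty$. We say that \DCq{} holds if there are $C,\rho>0$ with
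\begin{equation}\label{eq:DCq}
|\xi|_\fv+\max(\lambda_q(\xi),0)+\max(-\lambda_{q+1}(\xi),0)\ge C(1+|\xi|)^{-\rho},\qquad \xi\in\cI\setminus\{0\}.
\end{equation}
This combines $Y(q)$ and \DC{} in one inequality.

\begin{thm}\label{thm:codim}
Let $\fv$ be centrally transversal and fix $p,q$. Then \DCq{} holds if and only if $H^{p,q}(M,\fv)$ is finite-dimensional and $H^{p,q+1}(M,\fv)$ is Hausdorff. In that case $H^{p,q}(M,\fv)$ is invariant.
\end{thm}

The minimum over $q$ of the left side of \eqref{eq:DCq} is $|\xi|_\fv$, and finite-dimensional cohomology spaces are Hausdorff. This gives the following.

\begin{cor}\label{cor}
Let $\fv$ be centrally transversal and fix $p$. The space $\bigoplus_qH^{p,q}(M,\fv)$ is finite-dimensional if and only if it is invariant, if and only if $\fv$ satisfies \DC.
\end{cor}

In higher codimension the arithmetic in this criterion is as rich as that of rational points.

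\begin{thm}\label{thm:H10}
From a finite system of polynomial equations over $\Z$ one can effectively construct a two-step nilmanifold with a left-invariant CR structure, defined over $\Q(i,\sqrt2)$, whose total cohomology is finite-dimensional if and only if the system has no rational solution.
\end{thm}

For $\fv=\g_\C$, Corollary \ref{cor} is Nomizu's theorem \cite{Nom}. For complex structures it is the recent theorem of Hasegawa, Sillari and Tomassini \cite{HST}, which settled a long-standing conjecture. Lemma \ref{lem:elliptic} gives a short, different proof of that case. Our contribution is the non-elliptic case. There, Folland \cite{Fol} treated strictly pseudoconvex Heisenberg manifolds, and Cygan and Richardson \cite{CR} studied global hypoellipticity of real vector fields. The cohomology of a single representation with respect to a complex polarization was computed by Penney \cite{Pen} and Rosenberg \cite{Ros}. Our subalgebras need not be polarizations, and the main difficulty is uniformity in the representation. We make no claim about compact groups, or about structures that are not centrally transversal.

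Section \ref{sec:CR} fixes the setting and outlines the argument. Section \ref{sec:Lie} contains the algebra, and Section \ref{sec:Fourier} reduces the problem to small eigenvalues of the Kohn Laplacian. These are counted in Section \ref{sec:asym}. The theorems are proved in Sections \ref{sec:proof} and \ref{sec:H10}.

\section{CR structures}\label{sec:CR}

We use \cite{CG} for standard facts on nilpotent groups. Rationality refers to the $\Q$-span of $\log\Gamma$. We fix inner products on all finite-dimensional spaces. The hypothesis $\fv\cap\overline\fv=0$ is never needed.

\subsection{Left-invariant structures on nilmanifolds}
Put $\fe=(\fv+\overline\fv)\cap\g$. The characteristic covectors form the annihilator $\fe^\perp\subset\g^*$, and $|\xi|_\fv$ is comparable to the distance from $\xi$ to $\fe^\perp$.

\begin{dfn}\label{dfn}
We call $\fv$ centrally transversal if there are rational ideals $\fa\subset\fc$ of $\g$ with $[\g,\fc]\subset\fa\subset\fe$ and $\fe+\fc=\g$.
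\end{dfn}

If $\fe=\g$, take $\fa=\fc=\g$. If the center of $\g$ is transversal to $\fe$, as for quadrics, take it for $\fc$ and take $\fa=0$. If $\fe=\ker\theta$, let $\fc$ be the last term of the lower central series on which $\theta\neq0$, and let $\fa=[\g,\fc]$.

\subsection{The division condition \DC}
The set $\Lambda$ is a $\Gamma$-invariant lattice, and $G=K\Gamma$ for a compact set $K$. Hence $\cI=\Ad^*(K)\Lambda$. So $0$ is an isolated point of $\cI$, and $\cI$ is stable under multiplication by integers.

\begin{exa}\label{exa}
Give $\g=\C^3\oplus\R$ the coordinates $(x,y_1,y_2,z)$, the bracket
\[
[u,u']=\big(0,\ 0,\ xy_1'-x'y_1,\ \operatorname{Re}(xy_2'-x'y_2)\big)
\]
and the rational structure $\Q(i)^3\oplus\Q$. For $c\in\C$ let $\theta_c=z+\operatorname{Re}(cy_1)$. The map $(x,y_1,y_2)\mapsto(-ix,iy_1,iy_2)$ defines an integrable CR structure on $\ker\theta_c\cong\C^3$, with $n_+=n_-=n_0=1$.

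On covectors $\operatorname{Re}(ax+b_1y_1+b_2y_2)+tz$, the functions $t$ and $2tb_1-b_2^2$ are $\Ad^*$-invariant, and the second equals $2t^2c$ at $t\theta_c$. It follows that the structure is rational exactly when $c\in\Q(i)$. It is Diophantine exactly when $|mc-\gamma|\ge Cm^{-\rho}$ for all integers $m\ge1$ and all $\gamma\in\Z[i]$. So the infinite-dimensional degrees are $1$ and $2$ in the rational case, $2$ in the Liouville case, and none otherwise. The center of $\g$ is one-dimensional and does not detect the difference.
\end{exa}

\subsection{The tangential CR complex}
Fix $p$ and let $E=\bigwedge^p(\g_\C/\fv)^*$, a nonzero nilpotent $\fv$-module. The $\dbarb$-complex of $(p,\bullet)$-forms is the Chevalley--Eilenberg complex of $\fv$ with coefficients in $\Ci(M)\otimes E$, so
\[
H^{p,q}(M,\fv)=H^q(\fv,\Ci(M)\otimes E).
\]
The invariant forms correspond to the constants in $\Ci(M)$. By the open mapping theorem, a non-Hausdorff cohomology space is infinite-dimensional.

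\subsection{Overview of the main arguments}
After a Fourier decomposition, we must find the sequences of representations along which the Kohn Laplacian has eigenvalues that decay faster than any power. Such a sequence defines a single module over a field of asymptotic numbers, and the cohomology of this module counts the small eigenvalues. Over that field an orbit either misses the characteristic set or meets it exactly. In the first case an algebraic Nullstellensatz shows that the cohomology vanishes. In the second case Kirillov's induction computes it. The result is a list of Betti numbers of a module over a local domain, which forces nonvanishing in every degree allowed by the Levi form.

\section{Lie algebra cohomology}\label{sec:Lie}

In this section $\K\supset\C$ is an algebraically closed field, and $\g,\fv$ are nilpotent Lie algebras over $\K$. We write $V=\exp\fv$, and $E\neq0$ is a finite-dimensional nilpotent $\fv$-module. A $\fv$-module is \emph{unipotent} if it is a union of finite-dimensional nilpotent submodules.

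By Cartan's formula, each $v\in\fv$ acts on $C^\bullet(\fv,\cM\otimes E)$ by a map homotopic to zero. This map is the action on $\cM$ plus a commuting nilpotent operator. Therefore
\begin{equation}\label{eq:Cartan}
H^\bullet(\fv,\cM\otimes E)=0\quad\text{if some $v\in\fv$ acts invertibly on $\cM$.}
\end{equation}

\subsection{Kirillov reduction}\label{sec:Kir}
Let $\ell\in\g^*$. Its coadjoint orbit $\cO$ is a closed subvariety of dimension $2d$. Let $A=A(\ell)$ be the quotient of $U(\g)$ by the primitive ideal that the Dixmier map attaches to $2\pi i\ell$. It depends only on $\cO$, is compatible with extension of $\K$, and is isomorphic to the $d$-th Weyl algebra. We recall its inductive description \cite[\S4.7 and Chapter 6]{Dix}.

Let $\fz$ be the center of $\g$. Dividing by $\fz\cap\ker\ell$ changes neither $\cO$ nor $A$, so assume that $\ell$ is injective on $\fz$. Then either $\dim\g\le1$ and $A=\K$, or there are $Y,Z\in\g$ and $0\neq\alpha\in\g^*$ with
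\[
\fz=\K Z,\qquad \ell(Z)=1,\qquad\ell(Y)=0,\qquad [u,Y]=\alpha(u)Z\quad(u\in\g).
\]
The kernel $\g_0$ of $\alpha$ is an ideal. Put $\g'=\g_0/\K Y$, and let $\ell',\cO',A'$ be the induced objects. Then $d'=d-1$ and $\cO+\g_0^\perp=\cO$, and restriction maps $\{\xi\in\cO:\xi(Y)=0\}$ onto $\cO'$. For any $X$ with $\alpha(X)=1$, the formulas
\begin{equation}\label{eq:Kir}
X\mapsto\partial_x,\qquad W\mapsto e^{x\ad X}W\in A'[x]\quad(W\in\g_0)
\end{equation}
define an isomorphism $A\cong\K\langle x,\partial_x\rangle\otimes A'$, under which $Y\mapsto2\pi ix$.

\subsection{Cohomology of $A$-modules}
Let $\phi\colon\fv\to\g$ be a homomorphism with image $\fw$. Every $A$-module is then a $\fv$-module. Lemma \ref{lem:null} and the construction of $L$ below are close to Benoist's study \cite{Ben} of simple modules containing an eigenvector for a subalgebra. We prove what we need.

\begin{lem}\label{lem:null}
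\textup{(a)} If $\cO\cap\fw^\perp=\emptyset$, then $A\fw=A$.

\textup{(b)} In the situation of \eqref{eq:Kir}, suppose that $\fw\subset\g_0$ and that $Y$ vanishes on $\cO\cap\fw^\perp$. Then $x^m\in A\fw$ for some $m$.
\end{lem}

\begin{proof}
We use induction on $\dim\g$, for all fields at once. Part (a) is clear if $\dim\g\le1$.

For (b), let $N=A'[x]/A'[x]\fw$, and let $c$ lie in an algebraically closed extension of $\K$. The fibre of $N$ at $x=c$ is $A'/A'\fw_c$, where $\fw_c$ is the image of $e^{c\ad X}\fw$ in $\g'$. Suppose that $\xi\in\cO$ lifts a point of $\cO'\cap\fw_c^\perp$. Then $\xi\circ e^{c\ad X}$ lies in $\cO\cap\fw^\perp$ and takes the value $c$ on $Y$. The hypothesis persists over the extension, so by induction the fibre vanishes for $c\ne0$. Taking $c$ transcendental, we see that a nonzero polynomial in $x$ kills the generator of $N$, hence kills $N$. Since $x-c$ is onto for each $c\in\K^\times$, a power of $x$ kills $N$. This proves (b).

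For (a) we may replace $\fw$ by $\fw\cap\g_0$, because $\cO+\g_0^\perp=\cO$. Now the fibre at $0$ vanishes as well, so $N=0$.
\end{proof}

\begin{prp}\label{prp:alg}
Let $\cM$ be any $A$-module.
\begin{enumerate}
\item[(i)] If $\cO\cap\fw^\perp=\emptyset$, then $H^\bullet(\fv,\cM\otimes E)=0$.
\item[(ii)] Suppose that $\cO\cap\fw^\perp$ is the orbit $V\ell$. Then there is a unipotent $A$-module $L$ with $\Ext_A^\bullet(L,L)=\K$ such that every unipotent $A$-module is a direct sum of copies of $L$. The numbers $b_i=\dim H^i(\fv,L\otimes E)$ are finite, the last nonzero one has index $\dim\fv-d$, and
\begin{equation}\label{eq:factor}
H^q(\fv,\cM\otimes E)\cong\bigoplus_i\Ext_A^{q-i}(L,\cM)^{\oplus b_i}.
\end{equation}
\end{enumerate}
\end{prp}

\begin{proof}
Let $P=A\otimes\bigwedge^\bullet\fv\otimes E^*$ be the complex of free $A$-modules with $\Hom_A(P,\cM)=C^\bullet(\fv,\cM\otimes E)$. By Cartan's formula, left multiplication by $v\in\fv$ on $P$ is homotopic to the diagonal action in which $v$ acts on $A$ by commutators. That action is unipotent. So the $H_i(P)$ are finitely generated unipotent $A$-modules. A nonzero unipotent module receives a nonzero map from $A/A\fw$, so Lemma \ref{lem:null}(a) gives (i).

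Suppose that $L$ has the first two properties in (ii). Then each $H_i(P)$ is a finite sum of copies of $L$. Since $\Ext_A^{>0}(L,L)=0$, the complex $P$ is quasi-isomorphic to its homology. This gives \eqref{eq:factor} with finite multiplicities, which equal the $b_i$ as one sees by taking $\cM=L$. As $E$ is an iterated extension of trivial modules, the last nonzero degree does not depend on $E$.

It remains to construct $L$ and find that degree for $E=\K$. If $\dim\g\le1$, take $L=\K$. Otherwise we use Section \ref{sec:Kir} and induction. Let $\fv'=\phi^{-1}(\g_0)$, with its induced map to $\g'$. An element $\exp v\in V$ moves $\ell$ to a point vanishing on $Y$ exactly when $v\in\fv'$. A point of $\cO'$ annihilating $\fv'$ lifts to a point of $\cO\cap\fw^\perp$ vanishing on $Y$. So the hypothesis of (ii) holds for $\fv'$ and $\ell'$. Let $L'$ be the corresponding module.

\emph{Case $\fv'=\fv$.} Here $x$ commutes with $\fw$. By Lemma \ref{lem:null}(b), it acts locally nilpotently on every unipotent module. By Kashiwara's lemma such a module is $\delta\otimes\ker x$, where $\delta$ is the $\K\langle x,\partial_x\rangle$-module generated by a vector killed by $x$. The $A'$-module $\ker x$ is unipotent. We therefore take $L=\delta\otimes L'$. It is unipotent, being filtered by copies of $L'$, and $\Ext^\bullet_A(L,L)=\K$ by the K\"unneth formula. In the exact sequence $0\to L'\to L\xrightarrow{x}L\to0$, the map $x$ is nilpotent on the finite-dimensional space $H^\bullet(\fv,L)$. So the last degree for $L$ is one less than for $L'$.

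\emph{Case $\fv'\ne\fv$.} Choose $X\in\fw$ in \eqref{eq:Kir}. Then $\partial_x$ is locally nilpotent on every unipotent module $\mathcal N$. Hence $\mathcal N\cong\K[x]\otimes\mathcal N/x\mathcal N$, and $\mathcal N/x\mathcal N$ is unipotent for $\fv'$. Take $L=\K[x]\otimes L'$, so that again $\Ext_A^\bullet(L,L)=\K$. By \eqref{eq:Kir}, $L$ is the rational $V$-module induced from the module $L'$ of $\exp\fv'$. So it is unipotent, and Shapiro's lemma gives $H^\bullet(\fv,L)=H^\bullet(\fv',L')$.
\end{proof}

The construction shows that $L$ and the $b_i$ are compatible with extension of $\K$.

\begin{lem}\label{lem:betti}
In Proposition \ref{prp:alg}\textup{(ii)}, put $k=\dim\fv-d$. Then $b_i>0$ for $0\le i\le k$. If $\sum(-1)^ib_i=0$, then $b_i-b_{i-1}+\dots\pm b_0>0$ for $0\le i<k$.
\end{lem}

\begin{proof}
Among unipotent $\fv$-modules, the injective hull of $\K$ is the ring $\K[V]$ of polynomial functions, which has no higher $\fv$-cohomology. So the minimal injective resolution of $L\otimes E$ has terms $\K[V]^{b_i}$. By minimality, all its terms and maps up to degree $k$ are nonzero.

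Its dual is a free resolution of $(L\otimes E)^*$ over the completion of $U(\fv)$ at the augmentation ideal. This ring is a Noetherian domain, since its associated graded ring is an enveloping algebra. Over its skew field of fractions, let $r_0$ be the rank of $(L\otimes E)^*$ and $r_i$ the rank of the $i$-th differential. Then $b_i=r_i+r_{i+1}$, with $r_1,\dots,r_k>0$ and $r_{k+1}=0$. Thus $\sum(-1)^ib_i=r_0$. If this vanishes, the alternating sum in the statement equals $r_{i+1}$.
\end{proof}

\section{Fourier transform}\label{sec:Fourier}

We return to a centrally transversal structure $\fv$ on $M$. Write $\|u\|_r$ for the Sobolev norm of order $r$ defined by a basis of $\g$, on $M$ or in any unitary representation of $G$. Let $\mathcal F$ be the space of smooth functions of mean zero that are killed by $\fa$.

\begin{lem}\label{lem:elliptic}
The inclusion $\C\oplus\mathcal F\subset\Ci(M)$ has a closed $G$-invariant complement $\mathcal F'$ with $H^\bullet(\fv,\mathcal F'\otimes E)=0$.
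\end{lem}

\begin{proof}
Choose rational ideals $0=\fa_0\subset\dots\subset\fa_m=\fa$ with $\fa_j=\fa_{j-1}+\R Z_j$ and $[\g,\fa_j]\subset\fa_{j-1}$. On the functions killed by $\fa_{j-1}$, the field $Z_j$ generates a circle action commuting with $G$. Let $\mathcal F_j$ be the closed span of its nonzero Fourier modes, and let $\mathcal F'=\bigoplus\mathcal F_j$.

As $Z_j\in\fe$, there is $Y\in\g$ with $Z_j+iY\in\fv$. On a mode where $Z_j=i\mu$, this element acts by $i(\mu+Y)$, and
\begin{equation}\label{eq:res}
(\mu+Y)^{-1}=\varepsilon\int_0^\infty e^{-|\mu|s}\exp(-\varepsilon sY)\,ds,\qquad\varepsilon=\operatorname{sgn}\mu .
\end{equation}
The operators $\exp(sY)$ grow polynomially in each Sobolev norm, because $\ad Y$ is nilpotent. Also $|\mu|$ is bounded below. So $Z_j+iY$ is invertible on $\mathcal F_j$, and \eqref{eq:Cartan} applies.
\end{proof}

Thus $H^{p,q}(M,\fv)$ is the topological direct sum of the invariant cohomology and $H^q(\fv,\mathcal F\otimes E)$.

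Let $\sigma_\ell$ be the irreducible representation that Kirillov's theory attaches to $e^{2\pi i\ell}$. The space $L^2(M)$ is a Hilbert sum of irreducible representations with finite multiplicities. Every $\sigma_\ell$ with $\ell\in\Lambda$ occurs in it. Conversely, there is an integer $a\ge1$ such that every representation that occurs is a $\sigma_\ell$ with $\ell\in a^{-1}\Lambda$ \cite{Moo,Ric}. Let $\Sigma$ be the set of those that occur in the closure of $\mathcal F$, namely those with $\ell\neq0$ and $\ell(\fa)=0$.

Choose a basis $T_1,\dots,T_c\in\fc$ of a complement of $\fe$. In $\sigma=\sigma_\ell\in\Sigma$, each $T_i$ acts by the scalar $2\pi i\ell(T_i)$. Let $\theta_\sigma\in\fe^\perp$ be the covector that agrees with $\ell$ on the $T_i$, and put $\langle\sigma\rangle=1+|\theta_\sigma|$.

The Kohn Laplacian $\Box=\dbarb\dbarb^*+\dbarb^*\dbarb$ is a matrix of left-invariant operators, and $\Box-\sum T_i^2$ is elliptic on $M$. So on the cochains with values in $\sigma$, the operator $\Box$ has discrete spectrum, its kernel is $H^\bullet(\fv,\sigma^\infty\otimes E)$, and
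\begin{equation}\label{eq:ell}
\|u\|_{r+2}\le C_r\big(\|\Box u\|_r+\langle\sigma\rangle^2\|u\|_r\big).
\end{equation}
Let $\mu_q(\sigma)\in(0,\infty]$ be the least eigenvalue of $\Box$ on the exact $q$-cochains. When finite, it is an eigenvalue in both degrees $q-1$ and $q$. Every positive eigenvalue in degree $q$ is at least $\min(\mu_q(\sigma),\mu_{q+1}(\sigma))$. The next lemma is the familiar small divisor argument of \cite{GW}.

\begin{lem}\label{lem:closed}
The space $H^{p,q}(M,\fv)$ is Hausdorff if and only if there are $C,\rho>0$ with $\mu_q(\sigma)\ge C\langle\sigma\rangle^{-\rho}$ for all $\sigma\in\Sigma$. In that case $H^q(\fv,\mathcal F\otimes E)$ is the space of smooth harmonic $q$-cochains with values in $\mathcal F$.
\end{lem}

\begin{proof}
Choose an orthonormal basis $(e_i)$ of the $L^2$-closure of the exact $q$-cochains with values in $\mathcal F$, such that $e_i$ has values in a copy of $\sigma_i\in\Sigma$ and $\Box e_i=\mu_ie_i$. By ellipticity, $u=\sum c_ie_i$ is smooth if and only if $c_i$ decreases rapidly with $\mu_i+\langle\sigma_i\rangle$. The smooth sums form the closure of the range of $\dbarb$, and the smooth harmonic cochains are a complement to it in $\ker\dbarb$.

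The cochains $\mu_i^{-1/2}\dbarb^*e_i$ are orthonormal eigenforms with the same eigenvalues. So $u$ is exact if and only if $c_i\mu_i^{-1/2}$ also decreases rapidly. This follows from the stated bound. If the bound fails, choose distinct $i_j$ with $\mu_{i_j}\le(j\langle\sigma_{i_j}\rangle)^{-j}$. Then $\sum_j\mu_{i_j}^{1/2}e_{i_j}$ is smooth and not exact.
\end{proof}

\begin{lem}\label{lem:height}
If $\Box$ has an eigenvalue at most $1$ on $\sigma\in\Sigma$, then $\sigma=\sigma_\ell$ with $\ell\in a^{-1}\Lambda$ and $|\ell|\le C\langle\sigma\rangle^{C}$, where $C$ is independent of $\sigma$.
\end{lem}

\begin{proof}
By \eqref{eq:ell}, $\sigma$ has a unit vector $u$ with $\|u\|_1\le T=C\langle\sigma\rangle^2$. Let $f\ge0$ be a bump function of integral one, dilated in exponential coordinates to a radius $\epsilon/T$ with $\epsilon$ small and fixed. Then $\|\sigma(f)u\|\ge\frac12$, so $\operatorname{Tr}\sigma(f^**f)\ge\frac14$.

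Let $N=\dim G$. The Fourier transform of $(f^**f)\circ\exp$ is $O\big((1+|\xi|/T)^{-N-2}\big)$, uniformly in $T\ge1$. Kirillov's character formula, for the orbit $\cO$ of $\sigma$ and its canonical measure $\beta$, gives
\[
\tfrac14\le \frac{CT^{N+2}}{1+\operatorname{dist}(0,\cO)}\int_\cO(1+|\xi|)^{-N-1}\,d\beta(\xi).
\]
In a rational strong Malcev basis, $\cO$ is a polynomial graph over a coordinate subspace \cite[\S3.1]{CG}. The measure $\beta$ is Lebesgue measure on that subspace divided by the absolute value of a Pfaffian, which is constant on $\cO$ \cite[\S4.3]{CG}. At a point of $a^{-1}\Lambda$ this Pfaffian is a nonzero rational number with bounded denominator. So the integral is bounded independently of $\sigma$, and $\operatorname{dist}(0,\cO)\le CT^{N+2}$. Since $G=K\Gamma$, the orbit contains a point of $a^{-1}\Lambda$ of comparable norm.
\end{proof}

\section{Asymptotic structure}\label{sec:asym}

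\subsection{Asymptotic modules}
Fix a nonprincipal ultrafilter on $\mathbb N$. A statement holds \emph{for most $j$} if it holds on a member of the ultrafilter. A \emph{scale} is a sequence $R_j\ge2$ tending to infinity. A sequence $(c_j)$ is \emph{moderate} if for some $m$ we have $|c_j|\le R_j^m$ for most $j$. It is \emph{negligible} if for every $m$ we have $|c_j|\le R_j^{-m}$ for most $j$.

The moderate complex sequences modulo the negligible ones form an algebraically closed field $\K=\F[i]$, where $\F$ is the ordered field given by the real sequences. This is Robinson's field \cite{Rob}. The rational sequences with moderate numerators and denominators give a subfield $\F_0\subset\F$. Such a sequence is negligible only if it vanishes for most $j$. Thus \emph{polynomial identities over $\F_0$ hold exactly for most $j$}.

Let $\g$ be a nilpotent Lie algebra over $\F_0$ with a chosen basis, and let $\ell\in\g^*$. For most $j$, representatives of the structure constants and of $\ell$ define a real nilpotent Lie algebra $\g_j$ and a representation $\sigma_j=\sigma_{\ell_j}$. Let $\cH=\cH(\ell)$ be the space of sequences $u_j\in\sigma_j^\infty$ with $\|u_j\|_r$ moderate for every $r$, modulo those with $\|u_j\|_r$ negligible for every $r$. It is a $\g_\K$-module and does not depend on the basis. For a moderate sequence $W_j\in\g_j$,
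\begin{equation}\label{eq:group}
\|\sigma_j(\exp sW_j)u\|_r\le\big(R_j(1+|s|)\big)^{C_r}\|u\|_r .
\end{equation}

The reduction of Section \ref{sec:Kir} can be carried out with $Y,Z$ over $\F_0$, so it is exact for most $j$. For $X$ we may take any element of $\g_\F$ with $\alpha(X)=1$, represented by a sequence with $\alpha_j(X_j)=1$. Then $\sigma_j$ is induced from $\sigma_j'=\sigma_{\ell_j'}$, its smooth vectors form the Schwartz space $\mathcal S(\R,\sigma_j'^{\infty})$, and $\g_j$ acts by \eqref{eq:Kir} \cite[\S2.3 and \S4.1]{CG}.

These formulas express the action of $\g_j$ through $x$, $\partial_x$ and $\sigma_j'(\g_j')$, by polynomials with moderate coefficients. The converse also holds, since $2\pi ix=\sigma_j(Y)$ and $\sigma_j'(W)=\sum_m\frac{(-x)^m}{m!}\sigma_j((\ad X)^mW)$. So $\cH$ is the space of sequences in $\mathcal S(\R,\sigma_j'^\infty)$ with all Schwartz seminorms moderate, modulo those with all seminorms negligible. By induction, $\cH$ is a module over $A=A(\ell)$. With $\cH'=\cH(\ell')$, evaluation at $x=0$ gives an exact sequence
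\begin{equation}\label{eq:ev}
0\to\cH\xrightarrow{\ x\ }\cH\to\cH'\to0 .
\end{equation}

\begin{lem}\label{lem:flat}
The Taylor expansion $\cH\to\cH'[[x]]$ is surjective. For every $Y'\in(\g_0)_\F$, the element $Y+iY'$ acts invertibly on its kernel $\cH^\flat$.
\end{lem}

\begin{proof}
Let $\chi$ be a cutoff function supported in $[-1,1]$ and equal to $1$ near $0$. Given $a_{j,m}\in\sigma_j'^\infty$, put
\[
u_j(x)=\sum_m\chi(\tau_{j,m}x)\,x^ma_{j,m},\qquad\tau_{j,m}=1+c_mR_j^m\|a_{j,m}\|_m .
\]
For suitable constants $c_m$, the $r$-th seminorm of the $m$-th term is at most $R_j^{-m}$ whenever $m>r$. So $u_j$ has Taylor series $\sum a_{j,m}x^m$. It is moderate, respectively negligible, if each sequence $(a_{j,m})_j$ is. This proves surjectivity. It also shows that each element of $\cH^\flat$ is represented by functions that are flat at $0$.

Now $Y+iY'$ acts by $i(2\pi x+Y')$, and $Y'$ commutes with $x$. A flat function is a sum $u_++u_-$ of flat functions supported in $\pm x\ge0$. Apply \eqref{eq:res} to each of them, with $\mu=2\pi x$ and $Y'$ in place of $Y$. By flatness, for every $m$, each seminorm of $e^{-2\pi s|x|}u_\pm$ is at most $(1+s)^{-m}$ times a seminorm of $u$. By \eqref{eq:group}, the integral converges to a flat function with moderate bounds. It defines the inverse on $\cH^\flat$.
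\end{proof}

\subsection{The resonant case}
Let $\phi\colon\fv\to\g_\K$ be a homomorphism with image $\fw$, where $\fv$ is nilpotent over $\K$. Put $\fh=\fw\cap\g_\F$. Write $\omega(u,v)=\ell([u,v])$ and $Q(u,v)=-i\omega(u,\overline v)$.

\begin{prp}\label{prp:ext}
Suppose that $\cO\cap\fw^\perp=V\ell$, and that
\begin{equation}\label{eq:P}
\{u\in\g_\F:\omega(u,\fh)=0\}\subset\fw+\overline\fw+\fz_\K .
\end{equation}
Let $m_+$ be the positive index of $Q$ on $\fw$. Then $\Ext_A^\bullet(L,\cH)$ is one-dimensional and lies in degree $d-m_+$.
\end{prp}

\begin{proof}
Dividing by $\fz\cap\ker\ell$ preserves the hypotheses and $m_+$. If $\dim\g\le1$, then $A=L=\cH=\K$. Otherwise we use induction, with $\fv'$ and $L'$ as in the proof of Proposition \ref{prp:alg}. Let $\fw'$ be the image of $\fw_0=\fw\cap(\g_0)_\K$ in $\g'_\K$, and let $\fh'$, $m_+'$ be the corresponding objects.

Since $\ell(\fw)=0$, a real $u$ with $\ell(u)=0$ and $\omega(u,\fh)=0$ lies in $\fw+\overline\fw$. In particular, if $\alpha(\fh)=0$, then $Y+iY'\in\fw$ for some real $Y'$. So one of the following holds.
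\begin{enumerate}
\item[(a)] $\alpha(\fw)=0$.
\item[(b)] $\fw$ contains $X-i\kappa Y$, with $X$ real, $\alpha(X)=1$ and $\kappa\in\F$.
\item[(c)] $\alpha(\fw)\neq0$, and $\fw$ contains $Y+iY'$ with $Y'\in(\g_0)_\F$.
\end{enumerate}

We first check \eqref{eq:P} for $\g'$. Let $u\in(\g_0)_\F$ have its class orthogonal to $\fh'$. Adding multiples of $Z$ and $Y$, we arrange that $\ell(u)=0$ and $\omega(u,\fh)=0$. Then $u=w+\overline w$ with $w\in\fw$, and $\alpha(w)=it$ with $t\in\F$. It suffices to show that $u\in\fw_0+\overline{\fw}_0+\K Y$. In case (a) this is clear. In case (b), the element $w_0=w-it(X-i\kappa Y)$ lies in $\fw_0$, and $w_0+\overline w_0=u-2t\kappa Y$. In case (c), the class of $Y'$ lies in $\fh'$. From $\omega(w,Y+iY')=0$ we get $\omega(w,Y')=i\alpha(w)=-t$. Hence $0=\omega(u,Y')=-2t$, so $w\in\fw_0$.

By induction, $\Ext^\bullet_{A'}(L',\cH')$ is one-dimensional and lies in degree $\nu'=d-1-m_+'$.

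In case (a), $L=\delta\otimes L'$. So $\Ext_A^\bullet(L,\cH)$ is the hyper-Ext over $A'$ from $L'$ to the complex $\cH\xrightarrow{x}\cH$ in degrees $0,1$. By \eqref{eq:ev} it is one-dimensional in degree $\nu'+1$. Here $m_+=m_+'$, as required.

In cases (b) and (c), choose $X_1\in\fw$ with $\alpha(X_1)=1$. Then $L=\K[x]\otimes L'$ for the isomorphism \eqref{eq:Kir} defined by $X_1$. Thus $\Ext_A^\bullet(L,\cM)$ is the hyper-Ext over $A'$ from $L'$ to $\cM\xrightarrow{X_1}\cM$. Here $A'$ is identified with the commutant of $X_1$ and $Y$, which lies in $A'[x]$, by setting $x=0$.

In case (b) take $X_1=X-i\kappa Y$. It acts on $\cH$ by $\partial_x+2\pi\kappa x$, and the commutant is the same as for $X$. If $\kappa>0$, this operator is onto, with kernel $e^{-\pi\kappa x^2}\cH'$. If $\kappa\le0$, it is injective, and $u\mapsto\int e^{\pi\kappa x^2}u\,dx$ identifies its cokernel with $\cH'$. These facts hold on $\cH$ because they hold with continuous inverses on Schwartz space for $\kappa=0,\pm1$, and a moderate dilation reduces to these values. So the degree is $\nu'$ if $\kappa>0$, and $\nu'+1$ otherwise. On the other hand, $Q(X_1,X_1)=2\kappa$. Also $X_1$ is $Q$-orthogonal to $\fw_0$, because $\overline X_1=X_1+2i\kappa Y$. So $m_+=m_+'+1$ if $\kappa>0$, and $m_+=m_+'$ otherwise, as required.

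In case (c), Lemma \ref{lem:flat} and \eqref{eq:Cartan} give $H^\bullet(\fv,\cH^\flat)=0$. By \eqref{eq:factor}, $\Ext_A^\bullet(L,\cH^\flat)=0$. So we may replace $\cH$ by $\cH'[[x]]$. There $X_1$ acts by $\partial_x$ plus an element of $A'[x]$. Solving recursively, we see that it is onto and that setting $x=0$ maps its kernel isomorphically onto $\cH'$. So the degree is $\nu'$. Finally, $Q(w,Y+iY')=-2i\alpha(w)$ for $w\in\fw$. Thus $\fw_0$ is the orthogonal complement of an isotropic vector outside the radical, and $m_+=m_+'+1$.
\end{proof}

\subsection{Counting small eigenvalues}
We return to $M$. For a given scale, call a sequence $\sigma_j\in\Sigma$ \emph{admissible} if $\sigma_j=\sigma_{\ell_j}$ with $\ell_j\in a^{-1}\Lambda$ moderate. Then $\langle\sigma_j\rangle$ is moderate, and $(\theta_{\sigma_j})$ defines a covector $\vartheta\in\fe^\perp\otimes\F$. Call the sequence \emph{resonant} if $|\Ad^*(g_j)\ell_j|_\fv$ is negligible for some $g_j\in G$ with $\log g_j$ moderate. As the values on the $T_i$ are constant along the orbits, this means that the class $\ell$ of $(\ell_j)$ lies in the $G(\F)$-orbit of $\vartheta$. In that case $\vartheta\ne0$.

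List the eigenvalues of $\Box$ on the $q$-cochains with values in $\sigma_j$ as $\mu_{j,1}\le\mu_{j,2}\le\cdots$, completed by $\infty$ if necessary. Let $\beta_q$ be the number of indices $i$ for which $(\mu_{j,i})_j$ is negligible.

\begin{prp}\label{prp:count}
If an admissible sequence is not resonant, then all $\beta_q$ vanish. If it is resonant, let $\nu$ be the negative index and $k$ the nullity of $Q_\vartheta$. Then $\beta_q=b_{q-\nu}$, where the $b_i$ are the numbers of Proposition \ref{prp:alg}\textup{(ii)} for the orbit of $\vartheta$. In particular, $\beta_q>0$ exactly for $\nu\le q\le\nu+k$.
\end{prp}

\begin{proof}
We may divide $\g$ by $\fa$. Then $\fc$ is central, and $\fv$ maps to $\g_\K$ with image $\fw$. We have $\g_\K=(\fw+\fc_\K)+\g_\F$, a sum of two nilpotent Lie algebras over $\F$.

If a nilpotent Lie algebra is a sum of subalgebras $\mathfrak b_1+\mathfrak b_2$, then its group is the product $B_1B_2$. Indeed, by induction every element has the form $g_1\exp(u_1+u_2)g_2$, with $g_i\in B_i$, $u_i\in\mathfrak b_i$ and $u_1+u_2$ central, and then $[u_1,u_2]=0$. Hence $G(\K)=V\exp(\fc_\K)G(\F)$. Since $\fw^\perp$ is $V$-invariant,
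\[
\cO\cap\fw^\perp=V\cdot\big(G(\F)\ell\cap\fw^\perp\big).
\]
This set is empty in the non-resonant case and equals $V\vartheta$ in the resonant case. In the first case, Proposition \ref{prp:alg}(i) gives $H^\bullet(\fv,\cH\otimes E)=0$.

In the second case, write $\ell=\Ad^*(g)\vartheta$ with $g\in G(\F)$. By \eqref{eq:group}, a representative of $g$ defines an automorphism of $\cH$. So we may let $\fv$ act through $\Ad(g)$ instead. Proposition \ref{prp:ext} then applies, and \eqref{eq:P} holds because $\fe+\fc=\g$. For the same reason $d$ is the rank of $Q_\vartheta$. Hence $d-m_+=\nu$ and $n-d=k$, and \eqref{eq:factor} gives $\dim_\K H^q(\fv,\cH\otimes E)=b_{q-\nu}$.

It remains to show that $\beta_q=\dim_\K H^q(\fv,\cH\otimes E)$, which we know to be finite. By \eqref{eq:ell}, orthonormal eigenforms with negligible eigenvalues have moderate Sobolev norms, and their images under $\dbarb$ and $\dbarb^*$ are negligible in all norms. The inner product descends to $\cH$ with values in $\K$. So these eigenforms define cocycles that are orthonormal and orthogonal to all coboundaries. In particular $\beta_q$ is finite.

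The next eigenvalue is at least $R_j^{-m}$ for some $m$ and most $j$. By \eqref{eq:ell}, $\Box$ is therefore invertible on the orthogonal complement of these cocycles in $C^q(\fv,\cH\otimes E)$. If $u=\Box w$ is a cocycle in that complement, then $\dbarb^*\dbarb w$ is both closed and coexact, hence zero. So $u$ is exact, and our cocycles form a basis of the cohomology. The last assertion is Lemma \ref{lem:betti}.
\end{proof}

A constant sequence $\sigma_j=\sigma$ is admissible for every scale, and then $\beta_q=\dim H^q(\fv,\sigma^\infty\otimes E)$. Since orbits are closed, it is resonant exactly when the orbit of $\sigma$ meets $\fe^\perp$.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:codim}}\label{sec:proof}

Suppose that $H^{p,q}(M,\fv)$ is not Hausdorff. By Lemma \ref{lem:closed} there are $\sigma_j\in\Sigma$ with $\mu_q(\sigma_j)\le R_j^{-j}$, where $R_j=(j+1)\langle\sigma_j\rangle$. By Lemma \ref{lem:height} this sequence is admissible. Conversely, $\langle\sigma_j\rangle$ is moderate along any admissible sequence. We conclude:
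\begin{equation}\label{eq:crit}
\begin{gathered}
H^{p,q}(M,\fv)\text{ is non-Hausdorff if and only if $\mu_q(\sigma_j)$ is negligible}\\
\text{for some scale and some admissible sequence.}
\end{gathered}
\end{equation}
For such a sequence, $\beta_{q-1}>0$ and $\beta_q>0$.

\begin{proof}[Proof of Theorem \ref{thm:codim}]
Assume \DCq, and suppose that an admissible sequence has $\beta_q>0$. By Proposition \ref{prp:count} it is resonant and $\nu\le q\le\nu+k$. This says that $\lambda_q(\vartheta)\le0\le\lambda_{q+1}(\vartheta)$ in $\F$. The covectors $\xi_j=a\Ad^*(g_j)\ell_j\in\cI\setminus\{0\}$ are moderate, and the left side of \eqref{eq:DCq} is negligible on them. This is a contradiction, so $\beta_q=0$ for all admissible sequences.

By \eqref{eq:crit}, $H^{p,q}$ and $H^{p,q+1}$ are Hausdorff. The constant sequences show that there are no harmonic $q$-cochains with values in $\mathcal F$. By Lemmas \ref{lem:elliptic} and \ref{lem:closed}, $H^{p,q}$ is invariant.

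Now suppose that \DCq{} fails. Choose $\xi_j\in\cI\setminus\{0\}$ at which the left side of \eqref{eq:DCq} is at most $R_j^{-j}$, where $R_j=(j+1)(1+|\xi_j|)$. Replace $\xi_j$ by $j\xi_j$. Then $\xi_j$ is still moderate, the left side is still negligible, and $|\xi_j|\to\infty$.

Write $\xi_j=\Ad^*(g_j)\ell_j$ with $g_j\in K$ and $\ell_j\in\Lambda$. As $\fa\subset\fe$ is a rational ideal, the restrictions $\ell_j|_\fa$ lie in a lattice and tend to zero. So they vanish for large $j$. Hence $\sigma_j=\sigma_{\ell_j}$ is a resonant admissible sequence, $\xi_j$ represents $\vartheta$, and $\langle\sigma_j\rangle\to\infty$. Proposition \ref{prp:count} gives $\beta_q>0$.

If the least eigenvalue in degree $q$ is zero for most $j$, then infinitely many representations carry harmonic $q$-cochains, and $H^{p,q}$ is infinite-dimensional. Otherwise $\mu_q(\sigma_j)$ or $\mu_{q+1}(\sigma_j)$ is negligible. By \eqref{eq:crit}, $H^{p,q}$ or $H^{p,q+1}$ is then non-Hausdorff.
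\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is contained in Corollary \ref{cor}. For a resonant sequence we have $\vartheta=t\theta$ with $t\in\F^\times$. So $k=n_0$, and $\nu=n_-$ if $t>0$, while $\nu=n_+$ if $t<0$. Replacing $\ell_j$ by $-\ell_j$ changes the sign of $t$.

\emph{The Liouville case.} No constant sequence is resonant, so all the complexes $C^\bullet(\fv,\sigma^\infty\otimes E)$ with $\sigma\in\Sigma$ are exact. If $q\notin J'$, no admissible sequence has both $\beta_{q-1}>0$ and $\beta_q>0$. So $H^{p,q}$ is Hausdorff by \eqref{eq:crit}, and invariant by Lemma \ref{lem:closed}.

Since \DC{} fails, the preceding proof provides a resonant sequence, with either sign of $t$. Choose $m$ such that, in each degree, the first non-negligible eigenvalue exceeds $R_j^{-m}$ for most $j$. The eigenforms with eigenvalue at most $R_j^{-m}$ then span an exact subcomplex, of dimension $b_i$ in degree $\nu+i$. Thus $\sum(-1)^ib_i=0$, and the differential leaving degree $\nu+i$ has rank $b_i-b_{i-1}+\dots\pm b_0$. By Lemma \ref{lem:betti}, this rank is positive for $0\le i<n_0$. So $\mu_q(\sigma_j)$ is negligible for $\nu<q\le\nu+n_0$. By \eqref{eq:crit}, $H^{p,q}$ is non-Hausdorff for all $q\in J'$.

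\emph{The rational case.} Right translation by $g\in G$ identifies the structures $\fv$ and $\Ad(g)\fv$. So we may assume that $\theta\in\Lambda$. The representations $\sigma_{m\theta}$, $m\in\Z\setminus\{0\}$, are distinct elements of $\Sigma$. By Proposition \ref{prp:count} for constant sequences, infinitely many of them carry harmonic $q$-cochains if $q\in J$, and no element of $\Sigma$ does if $q\notin J$. It remains to prove that all the spaces are Hausdorff. By \eqref{eq:crit}, it suffices to show that for every resonant sequence
\begin{equation}\label{eq:exact}
\dim H^q(\fv,\sigma_j^\infty\otimes E)\ge\beta_q\quad\text{for most }j,
\end{equation}
since then all negligible eigenvalues are zero.

Take $T_1\in\fc$ rational. Then $\theta_{\sigma_j}=t_j\theta$, where the $t_j$ are rational with bounded denominators, so their class $t$ lies in $\F_0$. The orbit of $\theta$ is cut out by polynomials with rational coefficients, and $\ell/t$ is an $\F_0$-point of it. Hence $\sigma_j=\sigma_{t_j\theta}$ for most $j$.

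Let ${}^*\C$ be the ultrapower of $\C$, an algebraically closed field. A fixed complex polynomial is negligible on $(t_j)$ only if it vanishes for most $j$. So $\C(t)$ is a common subfield of $\K$ and ${}^*\C$, and the data $\fv$ and $t\theta$ are defined over it. Therefore Proposition \ref{prp:alg}(ii) applies over ${}^*\C$, with the same numbers $b_i$.

Let $\cM$ be the ultraproduct of the spaces $\sigma_j^\infty$. By the same induction as for $\cH$, it is an $A(t\theta)$-module over ${}^*\C$. Its cohomology is the ultraproduct of the spaces $H^\bullet(\fv,\sigma_j^\infty\otimes E)$. By the case of constant sequences, its first nonzero degree is $\nu$. So $\Ext^\nu_A(L,\cM)\ne0$ by \eqref{eq:factor}, and the same formula gives $\dim H^q(\fv,\cM\otimes E)\ge b_{q-\nu}=\beta_q$. This is \eqref{eq:exact}.
\end{proof}

\section{Proof of Theorem \ref{thm:H10}}\label{sec:H10}

After introducing new variables, we may assume that the equations are $f_s(x)=0$, where $x\in\Q^m$ and $f_s(x)=B_s((1,x),(1,x))$ for integral bilinear forms $B_s$. For $\zeta=(\zeta_0,\dots,\zeta_m)$, consider the linear system in $x$
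\[
\zeta_0x_i=\zeta_i\quad(1\le i\le m),\qquad B_s(\zeta,(1,x))=0 .
\]
It is solvable for some rational $\zeta\ne0$ if and only if the $f_s$ have a common rational zero. Write it as $T(\zeta)x=b(\zeta)$, and put
\[
S=\begin{pmatrix}0&T\\T^t&0\end{pmatrix},\qquad \gamma=\begin{pmatrix}b\\0\end{pmatrix}.
\]
The system is solvable exactly when $\gamma(\zeta)\in\ran S(\zeta)$. The entries of $S$ and $\gamma$ are integral linear forms in $\zeta$, which we regard as elements of $\fc=\R^{m+1}$.

Let $\g$ be spanned by the central ideal $\fc$ and by elements $X_r,Y_r$ whose only nonzero brackets are $[X_r,Y_{r'}]=S_{rr'}$. Let $\Gamma$ be generated by the exponentials of this basis, and put
\[
\fv=\operatorname{span}_\C\{X_r+iY_r+\sqrt2\,\gamma_r\}.
\]
Since $S$ is symmetric, $\fv$ is abelian. It is a centrally transversal CR structure, with $\fa=0$. By Corollary \ref{cor}, we have to show that \DC{} holds exactly when there is no rational solution. Write covectors as $(\eta,\eta',\zeta)$ in the dual basis. The orbit of such a covector is obtained by adding arbitrary elements of $\ran S(\zeta)$ to $\eta$ and to $\eta'$.

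Suppose that $\gamma(\zeta)\in\ran S(\zeta)$ for a rational $\zeta\neq0$. After scaling, $(0,0,\zeta)\in\Lambda$. Its orbit contains $(-\sqrt2\,\gamma(\zeta),0,\zeta)$, which annihilates $\fv$. So \DC{} fails.

Suppose that there is no such $\zeta$, and let $\xi$ lie in the orbit of $(\eta,\eta',\zeta)\in\Lambda\setminus\{0\}$. If $\zeta=0$, the orbit is a point and $|\xi|_\fv$ is bounded below. If $\zeta\ne0$, Cramer's rule gives an integer vector $w\in\ker S(\zeta)$ with $w\cdot\gamma(\zeta)\ne0$ and $|w|\le C|\zeta|^C$. Then
\[
\operatorname{Re}\xi\Big(\sum_r w_r(X_r+iY_r+\sqrt2\,\gamma_r)\Big)=w\cdot\eta+\sqrt2\,w\cdot\gamma(\zeta).
\]
Both $w\cdot\eta$ and $w\cdot\gamma(\zeta)$ are integers. By Liouville's inequality for $\sqrt2$, the right side has absolute value at least $c/|w\cdot\gamma(\zeta)|$ for an absolute constant $c>0$. Since $|\zeta|\le|\xi|$, condition \DC{} follows. \qed

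\end{document}
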